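\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[equation]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\inv}{^{-1}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\DuH}{Duistermaat--Heckman\ }

\begin{document}

\title{A direct construction of tall complexity one spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

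\begin{abstract}
Karshon and Tolman determined which paintings and \DuH functions arise
from tall complexity one spaces. We give a short, self-contained proof
of their existence theorem. We glue open subsets of toric manifolds by
torus valued transition functions, over the product of the moment image
with a surface, and we obtain the symplectic form by a version of
Thurston's argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Throughout this paper, $T$ is a torus with Lie algebra $\ft$ and integral
lattice $\ell\subset\ft$, and $n=\dim T+1$. By a
\textbf{Hamiltonian $T$-manifold} we mean a symplectic manifold
$(M,\omega)$ with a symplectic $T$ action, faithful on every component,
and an invariant map $\Phi\colon M\to\ft^*$ for which
\begin{equation}\label{moment}
 \iota(v_M)\omega=-d\langle\Phi,v\rangle\qquad(v\in\ft).
\end{equation}
It has \textbf{complexity one} when $\dim M=2n$, and it is then called
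\textbf{tall} when all its nonempty reduced spaces $\Phi\inv(\alpha)/T$
are topological surfaces. A \textbf{complexity one space} over a convex
open set $\cT\subset\ft^*$ is a connected Hamiltonian $T$-manifold of
complexity one whose moment map is a proper map to $\cT$.

Tall complexity one spaces were classified by Karshon and Tolman. They
showed in \cite{KT01,KT03} that such a space is determined by its \DuH
measure and its painting, and in \cite{KT14} they found which measures and
paintings occur. In this paper we give a much shorter proof of the main
result of \cite{KT14}, the global existence theorem, in full generality.

The classification in complexity zero is due to Delzant \cite{D}, and to
Karshon and Lerman \cite{KL} without compactness. Circle actions on
compact four-manifolds were classified by Karshon \cite{K}. More recently,
Liu \cite{Liu} used toric manifolds to realize any open and closed part of
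the skeleton of a compact tall space on which the moment map is injective.
Charton, Kessler, and Tolman \cite{CKT} showed that K\"ahler examples have
trivial paintings. We know of no earlier proof of the general theorem other
than the original one.

We first review the invariants, following \cite{KT14}. Numbered references
to that paper are to its arXiv version.

The \textbf{\DuH function} is the density of the push-forward of
$\omega^n/n!$ by $\Phi$, with respect to the Lebesgue measure that is
normalized by the weight lattice. We always take its continuous version.
An orbit is \textbf{exceptional} when its stabilizer strictly contains
those of all other nearby orbits in its moment fiber. We write
$M_\exc\subset M/T$ for the set of these orbits, and label each of them by
its \textbf{isotropy representation}, the symplectic representation of its
stabilizer on a tangent space of $M$.

\begin{Definition}
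A \textbf{tall skeleton} over $\cT$ is a space $S$ with labelled points and
a proper map $\pi\colon S\to\cT$ that is locally isomorphic to an open
subset of $M_\exc$, for tall complexity one Hamiltonian $T$-manifolds $M$.
Here an isomorphism is a homeomorphism that preserves the labels and the
maps to $\ft^*$. A \textbf{painting} is a continuous map $f$ from $S$ to a
closed connected oriented surface $\Sigma$ for which $(\pi,f)$ is
injective. Two paintings are \textbf{equivalent} when they become homotopic
through paintings after we apply an isomorphism of skeletons and an
orientation preserving homeomorphism of surfaces.
\end{Definition}

To obtain the painting of a tall complexity one space, take any
homeomorphism $M/T\to\Phi(M)\times\Sigma$ over $\Phi(M)$ that preserves the
orientations of the fibers, and restrict its second component to $M_\exc$.
The equivalence class is independent of the choice
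\cite[Proposition 2.2]{KT03}.

Up to a trivial summand, the label of $s\in S$ is the representation of an
$h$ dimensional closed subgroup $H\subset T$ on $\C^{h+1}$ given by an
embedding $H\to(S^1)^{h+1}$. The \textbf{model}
$$Y_s=T\times_H\C^{h+1}\times\fh^0$$
is the reduction of $T^*T\times\C^{h+1}$ by $H$, with the moment map that
equals $\pi(s)$ on the \textbf{central orbit} $\{[\lambda,0,0]\}$. Let
$C_s$ be its moment image. The torus $G=T\times_H(S^1)^{h+1}$ acts on
$Y_s$. Exactly one character $G\to S^1$ has kernel $T$ and restricts on
$(S^1)^{h+1}$ to a monomial with non-negative exponents; see
Section~\ref{sec:models}. A homomorphism $S^1\to G$ that splits this
character is a \textbf{complementary circle}. A \textbf{truncation} of
$Y_s$ is a subset $\{t\le\kappa\}$, where $\kappa>0$ and $t$ is the moment
map of a complementary circle that vanishes on the central orbit.

A \textbf{Delzant cone} at $\alpha$ is a set defined by inequalities
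$\langle\beta-\alpha,n_k\rangle\ge0$, where the $n_k$ are part of a basis
of $\ell$. A \textbf{Delzant subset} of $\cT$ is a closed subset that
agrees near each of its points with a Delzant cone at that point. The
functions $\beta\mapsto\langle\beta,v\rangle+c$ with $v\in\ell$ and
$c\in\R$ are called \textbf{integral affine}; $v$ is the \textbf{slope}.

\begin{Definition}
A Delzant subset $\Delta$ is \textbf{compatible} with $(S,\pi)$ when it
agrees with $C_s$ near $\pi(s)$ for every $s\in S$. A function $\rho$ on
$\Delta$ is then \textbf{compatible} with $(S,\pi)$ when, for every
$\alpha\in\Delta$, there are \DuH functions $\rho_s$ of truncations of the
models $Y_s$ such that $\rho-\sum_{s\in\pi\inv(\alpha)}\rho_s$ is integral
affine near $\alpha$ in $\Delta$.
\end{Definition}

We can now state the theorem, which is \cite[Theorem 3]{KT14}.

\begin{Theorem}[Global existence]\label{main}
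Suppose that we are given a convex open set $\cT\subset\ft^*$, a tall
skeleton $(S,\pi)$ over $\cT$, a compatible convex Delzant subset
$\Delta\subset\cT$, a compatible function $\rho\colon\Delta\to\R_{>0}$, and
a painting $f\colon S\to\Sigma$. Then some tall complexity one space over
$\cT$ has moment image $\Delta$, \DuH function $\rho$, and a painting
equivalent to $f$.
\end{Theorem}

The original proof glues over small subsets of $\ft^*$. Its pieces are
entire complexity one spaces, which must first be built by surgery, and its
transition maps involve families of diffeomorphisms of surfaces. To make
these maps consistent it uses \cite[Proposition 20.1]{KT03}, which rests on
the sheaves of groupoids developed in that paper. It then uses results of
\cite{KT01} and \cite{HS} to lift them and to match the symplectic forms.

We glue instead over small subsets of the intended quotient,
$$X=\Delta\times\Sigma.$$
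The pieces are then open subsets of toric manifolds, or of their products
with $\Sigma$, and the transition maps are $T$-valued functions. The
obstructions to gluing the pieces and to finding a closed two-form lie in
$H^3(X;\ell)$ and $H^3(X;\R)$, and these groups vanish. The \DuH function is
corrected afterwards, and non-degeneracy is arranged last. The proof uses no
result of \cite{KT01,KT03,KT14}.

It does borrow ideas from these papers. The toric description of the models
and their defining monomials come from \cite{KT01} and
\cite[Section 8]{KT14}, and the criterion in Lemma~\ref{exceptional} also
appears in \cite{Liu}. Smooth paintings are used in \cite{KT03}.
Lemma~\ref{area} adapts the surgery of \cite[Section 9]{KT14} and the
argument of Duistermaat and Heckman \cite{DH}. That non-degeneracy is a
convex condition in complexity one goes back to \cite[Lemma 3.6]{KT01}.
Cohomology of the orbit space is used to classify torus actions in
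\cite{HS,KL,KK}. The twist in Section~\ref{sec:DH} is minimal coupling
\cite{GLS}, and Section~\ref{sec:symplectic} is modelled on Thurston's
construction \cite{Th}.

Section~\ref{sec:models} describes the models. The rest of the paper has two
parts. Part I constructs a $T$-manifold with quotient $X$: we smooth the
painting in Section~\ref{sec:painting} and glue in Section~\ref{sec:gluing}.
Part II constructs the symplectic form. In Section~\ref{sec:DH} we find a
closed two-form with \DuH function $\rho$, in Section~\ref{sec:symplectic}
we make it non-degenerate, and in Section~\ref{sec:proof} we read off the
invariants.

\section{Basic properties of tall models}\label{sec:models}

In this section we list the general theorems that we use, and we describe
each model by a convex piecewise linear function. We fix the data of
Theorem~\ref{main} for the rest of the paper.

Points of $S^1$ are written as $e^{2\pi i\theta}$, and $\C$ carries the form
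$d|z|^2\wedge d\theta$. For $v\in\ell$, the corresponding homomorphism
$S^1\to T$ is $\zeta\mapsto\zeta^v$. A function on a subset of a manifold is
smooth if it locally extends to a smooth function.

\subsection*{Three standard theorems}
Besides elementary sheaf cohomology and de Rham theory, we need the
following.
\begin{description}
\item[Local normal form] An orbit in a Hamiltonian $T$-manifold has a
neighbourhood that is isomorphic to a neighbourhood of the central orbit in
the model with the same isotropy representation and moment value
\cite{GS,Ma}.
\item[Koszul's theorem] Call a form on a $T$-manifold $M$ \textbf{basic} if
it is invariant and its contraction with each $v_M$ vanishes. The cohomology
of the complex of basic forms is $H^*(M/T;\R)$ \cite{Ko}.
\item[Extension of sections] On a metrizable space, a section of a sheaf of
sets over a closed subset extends to a neighbourhood of that subset
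\cite[II, Th\'eor\`eme 3.3.1]{Go}.
\end{description}

\subsection*{Toric manifolds}
We recall a standard construction; cf.~\cite{D,KL}. Let $G$ be a torus and
$K$ a Delzant subset of an open subset of $\fg^*$. Let $Y(K)$ be the
quotient of $K\times G$ in which $\{\mu\}\times G$ is divided by the
subtorus generated by the normals to the facets through $\mu$.

Near $\mu_0$, write $K=\{x_1,\dots,x_m\ge0\}$, where
$x_k=\langle\mu-\mu_0,n_k\rangle$ and $n_1,\dots,n_N$ is a basis of the
lattice. Let $\chi_k\colon G\to S^1$ be the dual characters. The coordinates
$z_k=\sqrt{x_k}\,\chi_k$ for $k\le m$ and $(x_k,\chi_k)$ for $k>m$ identify
this part of $Y(K)$ with an open subset of $\C^m\times(\R\times S^1)^{N-m}$.
For every character $\chi$, the function
\begin{equation}\label{monomial}
 \chi\cdot\prod_{k\le m}x_k^{|\langle\chi,n_k\rangle|/2}
\end{equation}
is smooth in this chart, because it is a monomial in $z_k,\bar z_k$
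($k\le m$) and $\chi_k^{\pm1}$ ($k>m$). Near any point, each coordinate of a
second chart is a function \eqref{monomial} times a smooth function of
$\mu$. So $Y(K)$ is a smooth manifold. The action-angle form
$\Omega_K=\sum dx_k\wedge d\theta_k$ is independent of the chart; it is
symplectic, with moment map $\mu$. The construction is local in $K$, and it
commutes with products, with translations of $\fg^*$, and with automorphisms
of $G$.

\subsection*{Floor functions}
Fix $s\in S$, put $\alpha=\pi(s)$, and let $G=T\times_H(S^1)^{h+1}$. Choose
an isomorphism $G\cong T\times S^1$ that is the identity on $T$. The
coordinate circles of the subtorus $(S^1)^{h+1}$ have generators
$(v_k,\xi_k)\in\ell\times\Z$, which are part of a basis. Splitting
$G=(S^1)^{h+1}\times G'$ gives $Y_s=\C^{h+1}\times T^*G'$. That is,
$Y_s=Y(K_s)$, where
$$K_s=\{(\beta,t)\in\ft^*\times\R\mid
 x_k:=\langle\beta-\alpha,v_k\rangle+\xi_kt\ge0\text{ for }0\le k\le h\}.$$
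We write points of $Y_s$ as $[\beta,t,\lambda,\zeta]$, with $\lambda\in T$
and $\zeta\in S^1$.

The $\xi_k$ do not all vanish, because $(S^1)^{h+1}$ maps onto $G/T$. If two
of them had opposite signs, the fiber over $\alpha$ would be a single
$T$-orbit, which tallness and the local normal form exclude. After replacing
$\zeta$ by $\zeta\inv$ if necessary, all the $\xi_k$ are therefore
non-negative. The factor $S^1$ is now a complementary circle, with moment
map $t$. Moreover,
$$K_s=\{\beta\in C_s,\ t\ge\psi_s(\beta)\},\qquad
 \psi_s(\beta)=\max_{\xi_k>0}\frac{-\langle\beta-\alpha,v_k\rangle}{\xi_k},$$
and $C_s$ is the Delzant cone given by the inequalities with $\xi_k=0$. We
fix these choices for each $s$ and call $\psi_s$ the \textbf{floor function}.

Another choice of complementary circle adds the same integral affine
function of $\beta$ to $t$ and to $\psi_s$. The truncation $\{t\le\kappa\}$
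has \DuH function $\kappa-\psi_s$ near $\alpha$. So the compatibility of
$\rho$ says that, for every $\alpha\in\Delta$,
\begin{equation}\label{compatible}
 \rho+\sum_{s\in\pi\inv(\alpha)}\psi_s
 \quad\text{is integral affine near $\alpha$ in $\Delta$.}
\end{equation}

Over a point $(\beta,t)$ with $t>\psi_s(\beta)$, the $T$-orbits are
parametrized by $\zeta$. Over $(\beta,\psi_s(\beta))$ there is a single
$T$-orbit, which we call $O_\beta$. Let $E_s$ be the set of $\beta\in C_s$
near which $\psi_s|_{C_s}$ is not integral affine.

\begin{Lemma}\label{exceptional}
The exceptional orbits of $Y_s$ are the orbits $O_\beta$ with
$\beta\in E_s$.
\end{Lemma}

\begin{proof}
Fix $\beta\in C_s$. Let $I$ be the set of $k$ for which $x_k$ vanishes at
$(\beta,\psi_s(\beta))$, and let $I_0=\{k\in I\mid\xi_k=0\}$. The orbits
over $\beta$ other than $O_\beta$ all have stabilizer $(S^1)^{I_0}$, so they
are not exceptional. The stabilizer of $O_\beta$ is
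$$T\cap(S^1)^I=\Big\{a\in(S^1)^I\ \Big|\ \prod a_k^{\xi_k}=1\Big\}.$$
It equals $(S^1)^{I_0}$ exactly if $I\ssm I_0$ consists of one index $k$,
and $\xi_k=1$. Near $\beta$, the graph of $\psi_s$ consists of one facet of
$K_s$ for each $k\in I\ssm I_0$, with primitive normal $(v_k,\xi_k)$. So
this condition holds exactly if $\beta\notin E_s$.
\end{proof}

\subsection*{Radius functions}
The monomial $\prod z_k^{\xi_k}$ identifies each reduced space of $Y_s$ with
$\C$. The monomials of neighbouring models have different absolute values,
so we allow some freedom.

\begin{Definition}
A \textbf{radius function} for $Y_s$ over an open set $U\subset C_s$ is a
function $R(\beta,\tau)$ on $U\times[0,\infty)$ such that
\begin{enumerate}
\item[(a)] $R(\beta,t-\psi_s(\beta))=c(\beta,t)\prod_kx_k^{\xi_k}$, where
$c$ is smooth and positive on the part of $K_s$ over $U$;
\item[(b)] $\partial R/\partial\tau>0$ for $\tau>0$, and $R\to\infty$ as
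$\tau\to\infty$.
\end{enumerate}
\end{Definition}

Taking $c=1$ gives a radius function over $C_s$, which we denote by $Q_s$. A
convex combination of radius functions, with coefficients that are smooth
functions of $\beta$, is again a radius function.

\begin{Lemma}\label{nearby}
Suppose that $r\in S$ lies over $\beta\in C_s$ and has the same label as the
orbit $O_\beta$ of $Y_s$. Then, near $\beta$, the cones $C_r$ and $C_s$
agree, $\psi_s-\psi_r$ is integral affine, and $Q_s$ is a radius function
for $Y_r$.
\end{Lemma}

\begin{proof}
With $I$ as above, the label is given by the action of $H'=T\cap(S^1)^I$ on
$\C^I$. Since $\xi_k>0$ for some $k\in I$, multiplication identifies
$T\times_{H'}(S^1)^I$ with $G$. Hence, after we add an integral affine
function of $\beta$ to $t$, the functions that define $K_r$ are the $x_k$
with $k\in I$. The other $x_k$ are positive on the part of $K_s$ over a
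neighbourhood of $\beta$. The three claims follow.
\end{proof}

\begin{Lemma}\label{quotient}
Let $R$ be a radius function for $Y_s$ over $U$, and define
$$P_R[\beta,t,\lambda,\zeta]=\sqrt{R(\beta,t-\psi_s(\beta))}\;\zeta .$$
Then $P_R$ is smooth on $Y_s|_U$, and $(\beta,P_R)$ induces a homeomorphism
from $Y_s|_U/T$ to $U\times\C$. The map
$[\beta,t,\lambda,\zeta]\mapsto([\beta,\lambda],P_R)$ is an equivariant
diffeomorphism from $\{P_R\ne0\}$ to $Y(C_s)|_U\times\C^\times$. It takes
the symplectic form to
$$\Omega_{C_s}+dt\wedge d\phi,$$
where $w=|w|e^{2\pi i\phi}$ is the coordinate on $\C^\times$. Here $t$ is a
function of $(\beta,|w|)$ with $\partial t/\partial|w|>0$, and
$t\to\psi_s(\beta)$ as $w\to0$.
\end{Lemma}

\begin{proof}
By (a), $P_R$ is $\sqrt c$ times the function \eqref{monomial} for the
character $\zeta$, so it is smooth. By (a) and (b), the map
$(\beta,\tau)\mapsto(\beta,R)$ is a homeomorphism of $U\times[0,\infty)$.
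With the description of the orbits above, this proves the second claim. The
set $\{P_R\ne0\}=\{t>\psi_s\}$ is an open subset of
$Y(C_s)\times\R\times S^1$, with the product form. The remaining claims now
follow from (b) and the inverse function theorem.
\end{proof}

\section*{Part I: The manifold}

\section{Smoothing the painting}\label{sec:painting}

In this section we place $S$ inside $X=\Delta\times\Sigma$ and choose
coordinates around it that agree on overlaps up to rotation. Give $\Sigma$ a
smooth structure, and write $\beta\colon X\to\Delta$ for the projection.
Note that $\pi(S)\subset\Delta$, by compatibility. For any painting $f$, the
map $(\pi,f)\colon S\to X$ is proper and injective, so it identifies $S$
with a closed subset of $X$.

\begin{Proposition}\label{smoothing}
After a homotopy of $f$ through paintings, the following holds. Each
$s\in S$ has an open neighbourhood $W_s\subset X$, a smooth function
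$w_s\colon W_s\to\C$, and a radius function $R_s$ for $Y_s$ over
$U_s=\beta(W_s)$, with these properties.
\begin{enumerate}
\item $(\beta,w_s)$ is a diffeomorphism from $W_s$ to $U_s\times D_s$, where
$D_s$ is a disc centred at $0$. It preserves the orientations of the fibers.
\item It takes $S\cap W_s$ onto $(E_s\cap U_s)\times\{0\}$. The point that
goes to $(\beta,0)$ has the same label as $O_\beta$.
\item Near each point of $W_r\cap W_s$, we have $R_r=R_s$, the function
$\psi_r-\psi_s$ is integral affine, and $w_r=u(\beta)w_s$ for a smooth
$S^1$-valued function $u$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the local normal form and Lemma~\ref{exceptional}, $\pi$ maps a
neighbourhood of $s$ homeomorphically onto a neighbourhood of $\pi(s)$ in
$E_s$, and the point over $\beta$ has the label of $O_\beta$. Since $\pi$ is
proper, its fibers are therefore finite. Moreover, for all sufficiently
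small open neighbourhoods $V_\alpha$ of a point $\alpha\in\Delta$,
$$\pi\inv(V_\alpha)=\bigsqcup_{s\in\pi\inv(\alpha)}S_s,$$
where $S_s$ is a neighbourhood of $s$ that is identified in this way with
$E_s\cap V_\alpha$. For $r\in\pi\inv(V_\alpha)$, let $r_\alpha$ be the point
$s$ for which $r\in S_s$.

Embed $\Sigma$ in $\R^3$, and let $\nu$ be the smooth nearest point
retraction from an $\epsilon_0$-neighbourhood onto $\Sigma$. Distinct points
of a fiber over $V_\alpha$ lie in distinct sets $S_s$, so the distances
between their images under $f$ are bounded below locally on $\Delta$. Choose
a continuous function $\epsilon\colon\Delta\to(0,\epsilon_0)$ such that
$|f(r)-f(r')|>4\epsilon(\beta)$ for all distinct $r,r'\in\pi\inv(\beta)$.
Shrink each $V_\alpha$ so that $|f(r)-f(r_\alpha)|<\epsilon(\pi(r))$ for all
$r\in\pi\inv(V_\alpha)$.

Let $\{b_\alpha\}$ be a smooth, locally finite partition of unity on
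$\Delta$ with $\operatorname{supp}b_\alpha\subset V_\alpha$. For $r\in S$
and $\beta$ near $\pi(r)$, put
$$F_r(\beta)=\nu\Big(\sum b_\alpha(\beta)f(r_\alpha)\Big),\qquad
 R_r(\beta,\tau)=\sum b_\alpha(\beta)Q_{r_\alpha}(\beta,\tau),$$
where we sum over those $\alpha$ with
$\pi(r)\in\operatorname{supp}b_\alpha$. The map $F_r$ is smooth, and $R_r$
is a radius function for $Y_r$ by Lemma~\ref{nearby}. If $r$ is sufficiently
close to $s$, then $r_\alpha=s_\alpha$ for every $\alpha$ in the sums for
$s$. Hence, using Lemma~\ref{nearby} once more,
\begin{equation}\label{agree}
 F_r=F_s,\qquad R_r=R_s,\qquad\psi_r-\psi_s\text{ is integral affine}
\end{equation}
on a neighbourhood of $\pi(r)$.

The maps
$$f_a(r)=\nu\Big((1-a)f(r)+a\sum b_\alpha(\pi(r))f(r_\alpha)\Big),
 \qquad 0\le a\le1,$$
form a homotopy with $|f_a(r)-f(r)|<2\epsilon(\pi(r))$, so they are all
paintings. Replace $f$ by $f_1$. Then $f(r)=F_r(\pi(r))$, so near $s$ the
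set $S\subset X$ lies in the graph of $F_s$.

Consider the sheaf on $\Delta$ of triples $(F,R,\psi)$, where $F(\beta)$ is
a smooth map to $\Sigma$, $R(\beta,\tau)$ is a function defined for all
$\tau\ge0$, and $\psi(\beta)$ is a function taken locally modulo integral
affine functions. By \eqref{agree}, the germs of the triples
$(F_s,R_s,\psi_s)$ form a section, over the closed set $S$, of the inverse
image of this sheaf on $X$. Extend the section to a neighbourhood of $S$,
and let $W_s$ be a neighbourhood of $s$ on which the extension is given by
$(F_s,R_s,\psi_s)$. Then \eqref{agree} holds near every point of
$W_r\cap W_s$, for all $r,s\in S$.

Finally, choose an oriented orthonormal frame of $\Sigma$ at $F_s(\beta)$
that depends smoothly on $\beta$ near $\pi(s)$. Let $w_s(\beta,\cdot)$ be
the corresponding geodesic normal coordinate. After we shrink $W_s$,
properties (1) and (2) hold. Two such frames differ by a rotation, so (3)
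follows from \eqref{agree}.
\end{proof}

\section{Gluing the pieces}\label{sec:gluing}

We now build a $T$-manifold with quotient $X$. Let $\Gamma$ be the union of
the zero sets of the functions $w_s$. By Proposition~\ref{smoothing},
$\Gamma$ contains $S$, and $\Gamma\cap W_s=\{w_s=0\}$. So $\Gamma$ is closed
and nowhere dense in the open set $N=\bigcup_{s\in S}W_s$.

The pieces $q_i\colon M_i\to W_i$ are indexed by $i\in S\sqcup\{0\}$.
\begin{itemize}
\item Let $W_0=X\ssm S$, let $M_0$ be the part of $Y(\Delta)\times\Sigma$
over $W_0$, let $q_0$ be the natural map, and put $\psi_0=0$.
\item For $s\in S$, let $M_s=\{y\in Y_s|_{U_s}\mid P_{R_s}(y)\in D_s\}$, and
define $q_s$ by $(\beta,w_s)\circ q_s=(\beta,P_{R_s})$.
\end{itemize}
By Lemma~\ref{quotient}, each $q_i$ is smooth and induces a homeomorphism
$M_i/T\to W_i$, and we have identifications
\begin{equation}\label{trivial}
 M_i|_{W_i\ssm\Gamma}=\big(Y(\Delta)\times\Sigma\big)\big|_{W_i\ssm\Gamma}.
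\end{equation}
An \textbf{isomorphism over} an open subset of $X$ is an equivariant
diffeomorphism between its preimages that respects the maps to $X$. For
example, multiplication by a smooth $T$-valued function on this subset is an
automorphism of any piece.

\begin{Definition}
A \textbf{manifold over $X$} is a $T$-manifold $M$ with a smooth invariant
map $q\colon M\to X$ such that, for every $i$ and every $x\in W_i$, $M$ is
isomorphic to $M_i$ over a neighbourhood of $x$.
\end{Definition}

The main result of this section is the following.

\begin{Proposition}\label{glue}
There exists a manifold over $X$.
\end{Proposition}

We first compare two pieces near a point $x\in W_i\cap W_j\cap\Gamma$. Near
$\beta(x)$, the function $\psi_j-\psi_i$ is integral affine, by parts (2)
and (3) of Proposition~\ref{smoothing}. Let $v_{ij}\in\ell$ be its slope.

\begin{Lemma}\label{transition}
Let $w=w_s$, for any $s$ with $x\in W_s$. In the identifications
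\eqref{trivial}, multiplication by $(w/|w|)^{v_{ij}}$ extends to an
isomorphism $M_j\to M_i$ over a neighbourhood of $x$.
\end{Lemma}

\begin{proof}
A different choice of $s$ changes the multiplier by a smooth $T$-valued
function, so the choice does not matter. Put $v=v_{ij}$.

Suppose that $i,j\in S$, and write $w_i=u(\beta)w_j$. Consider the map
$$[\beta,t,\lambda,\zeta]\longmapsto
 [\beta,\ t-\psi_j(\beta)+\psi_i(\beta),\ \lambda\zeta^v,\ u(\beta)\zeta]$$
from $Y_j$ to $Y_i$, over a neighbourhood of $\beta(x)$. It is induced by an
automorphism of $T\times S^1$ and a translation, followed by the action of
$u(\beta)\in S^1$. So it is a $T$-equivariant diffeomorphism. Since
$R_i=R_j$, it pulls back $P_{R_i}$ to $uP_{R_j}$, and so it respects the
maps to $X$. Away from $\Gamma$ we have $\zeta=w_j/|w_j|$, so this is the
required extension.

Now suppose that $i=0$ and $j\in S$. In the same way,
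$$[\beta,t,\lambda,\zeta]\longmapsto
 (y,z)=\Big([\beta,\lambda\zeta^v],\ \sqrt{t-\psi_j(\beta)}\;\zeta\Big)$$
is a diffeomorphism from $Y_j$ to
$Y(\Delta\times[0,\infty))=Y(\Delta)\times\C$ over a neighbourhood of
$\beta(x)$. Here the only vanishing $x_k$ with $\xi_k>0$ is
$t-\psi_j=|z|^2$, and its exponent is $1$. So
$P_{R_j}=\sqrt{c(\beta,|z|^2)}\,z$ for a smooth positive function $c$.
Therefore $(y,z)\mapsto(y,P_{R_j})$ is a diffeomorphism near $z=0$, and the
composition is the required extension. The case $j=0$, $i\in S$ follows by
taking inverses, and the case $i=j=0$ is trivial.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{glue}]
Let $\cA$ be the sheaf of smooth $T$-valued functions on $X$, and let
$\cB(W)=\cA(W\ssm\overline\Gamma)$. Because $\overline\Gamma$ is nowhere
dense, $\cA$ is a subsheaf of $\cB$.

For $i\ne j$, the set $W_i\cap W_j$ lies in $N$, where $\Gamma$ is closed.
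Define a section $k_{ij}$ of $\cB/\cA$ over this set to be the class of
$(w/|w|)^{v_{ij}}$ near each point of $\Gamma$, and to be $1$ elsewhere. Put
$k_{ii}=1$. The slopes $v_{ij}$ are locally constant along $\Gamma$ and
satisfy $v_{ij}+v_{jl}=v_{il}$. So $\{k_{ij}\}$ is a well defined \v{C}ech
cocycle.

The sheaf of smooth $\ft$-valued functions is fine, and $\cA$ is its
quotient by $\ell$. Since $\Delta$ is convex,
$$H^2(X,\cA)\cong H^3(X;\ell)\cong H^3(\Sigma;\ell)=0.$$
Hence $H^1(X,\cB)\to H^1(X,\cB/\cA)$ is onto. So there are a countable open
cover $\{W'_a\}$ of $X$, with $W'_a\subset W_{i(a)}$, and a cocycle
$g_{ab}\in\cB(W'_a\cap W'_b)$ whose image in $\cB/\cA$ is $k_{i(a)i(b)}$.

By Lemma~\ref{transition} and \eqref{trivial}, multiplication by $g_{ab}$
extends to an isomorphism $M_{i(b)}\to M_{i(a)}$ over $W'_a\cap W'_b$. These
isomorphisms satisfy the cocycle condition on a dense set, hence everywhere.
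Use them to glue the manifolds $M_{i(a)}|_{W'_a}$. The result is Hausdorff,
because $X$ and the pieces are. Any two pieces are locally isomorphic where
both are defined, again by Lemma~\ref{transition} and \eqref{trivial}. So we
have obtained a manifold over $X$.
\end{proof}

\section*{Part II: The symplectic form}

\section{The \DuH function}\label{sec:DH}

In this section we construct a closed, possibly degenerate, two-form with
\DuH function $\rho$.

Let $M$ be a manifold over $X$, and write $q=(\Phi,q_\Sigma)$. The map $q$
induces a homeomorphism $M/T\to X$, so $\Phi\colon M\to\cT$ is proper. Call
an invariant two-form $\omega$ \textbf{admissible} if it satisfies
\eqref{moment}; we do not require it to be closed. The difference of two
admissible forms is basic. Each piece $M_i$ carries an admissible symplectic
form $\Omega_i$. For $i\in S$ we take the form on $Y_i$, and for $i=0$ the
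sum of $\Omega_\Delta$ and a positive area form on $\Sigma$.

Away from $q\inv(S)$, the manifold $M$ is locally $Y(\Delta)\times\Sigma$.
So the restriction of an admissible form $\omega$ to $\Phi\inv(\beta)$
descends to a two-form $\omega^\red_\beta$ on the punctured surface
$\Sigma_\beta=\Sigma\ssm f(\pi\inv(\beta))$, and this form depends
continuously on $\beta$. In any such local product,
\begin{equation}\label{top}
 \omega^n=n\,\Omega_\Delta^{n-1}\wedge\omega^\red_\beta.
\end{equation}
By continuity, it suffices to check this over the interior of $\Delta$.
There $\omega=\sum_{k=1}^{n-1}d\beta_k\wedge d\theta_k+\eta$, where $\eta$
is basic. A nonzero term of top degree contains every $d\theta_k$. It
therefore contains every $d\beta_k$, and only the restriction of $\eta$ to
the fibers contributes.

The reduced forms of the $\Omega_i$ are positive, by Lemma~\ref{quotient}.
By \eqref{top}, all local identifications of $M$ with the pieces thus induce
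the same orientation on a dense set, hence everywhere. We give $M$ this
orientation. By \eqref{top} and Fubini's theorem, the push-forward of
$\omega^n/n!$ by $\Phi$ has density
$$\rho_\omega(\beta)=\int_{\Sigma_\beta}\omega^\red_\beta,$$
which is defined almost everywhere on $\Delta$.

\begin{Proposition}\label{closed}
There exists a manifold over $X$ with a closed admissible form $\omega$ such
that $\rho_\omega=\rho$ almost everywhere.
\end{Proposition}

The proof uses three lemmas.

\begin{Lemma}\label{affine}
Let $\omega$ be admissible, let $\gamma_a$ be basic one-forms, and let $b_a$
be the pullbacks by $\Phi$ of smooth functions on $\cT$ with locally finite
supports. Then
$$\Big(\omega+d\sum b_a\gamma_a\Big)^n-\omega^n
 =\sum b_a\big((\omega+d\gamma_a)^n-\omega^n\big).$$
If $\omega$ is closed and $\gamma$ is a basic one-form, then
$\rho_{\omega+d\gamma}=\rho_\omega$ almost everywhere.
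\end{Lemma}

\begin{proof}
The right hand side of \eqref{top} is linear in $\omega^\red_\beta$, and
each $b_a$ is constant on the level sets of $\Phi$. This proves the identity
on a dense set, hence everywhere. Now let $\omega$ be closed, and apply the
identity to one compactly supported function $b$. The left hand side is then
the derivative of a compactly supported form. Hence
$\int_Mb\,(\omega+d\gamma)^n=\int_Mb\,\omega^n$, which proves the last
claim.
\end{proof}

Call a closed admissible form \textbf{standard over} $\alpha\in\Delta$ if,
for each $s\in\pi\inv(\alpha)$, some isomorphism from $M$ to $M_s$ over a
neighbourhood of $s$ takes it to $\Omega_s$.

\begin{Lemma}\label{standard}
Every manifold over $X$ has a closed admissible form. For any such form
$\omega$ and any $\alpha\in\Delta$, there is a basic one-form $\gamma$ such
that $\omega+d\gamma$ is standard over $\alpha$.
\end{Lemma}

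\begin{proof}
Combining the forms $\Omega_i$ by an invariant partition of unity, we get an
admissible form $\omega_1$. By \eqref{moment} and Cartan's formula,
$d\omega_1$ is basic. Since $H^3(X;\R)=0$, Koszul's theorem gives a basic
two-form $\eta$ with $d\eta=d\omega_1$. Then $\omega_1-\eta$ is closed and
admissible.

For the second claim, identify $M$ with $M_s$ over disjoint contractible
neighbourhoods of the points $s\in\pi\inv(\alpha)$. There $\Omega_s-\omega$
is closed and basic, so by Koszul's theorem it has a basic primitive.
Multiply these primitives by invariant cutoff functions and add them.
\end{proof}

\begin{Lemma}\label{area}
If $\omega$ is standard over $\alpha$, then $\rho_\omega$ is defined at
every point of a neighbourhood of $\alpha$ in $\Delta$, and
$\rho_\omega+\sum_{s\in\pi\inv(\alpha)}\psi_s$ is integral affine there.
\end{Lemma}

\begin{proof}
Choose a convex open neighbourhood $U$ of $\alpha$ in $\Delta$ and
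$\delta>0$ such that the sets $B_s=\{\beta\in U,\ |w_s|\le\delta\}$, for
$s\in\pi\inv(\alpha)$, are disjoint, contain $\pi\inv(U)$ in their union,
and lie in the neighbourhoods over which $\omega=\Omega_s$. Over
$B_s\ssm\Gamma$, Lemma~\ref{quotient} identifies $M$ with
$Y(\Delta)\times\Sigma$, and $\omega$ with $\Omega_\Delta+d(t\,d\phi)$.

Form a manifold $\widetilde M$ from $\Phi\inv(U)$ by replacing the part over
each $B_s$ by $(Y(\Delta)\times\Sigma)|_{B_s}$, using this identification.
Let $b$ be a smooth function of $|w_s|$ that equals $0$ near $0$ and $1$
near $\delta$. Define a closed admissible form $\tilde\omega$ on
$\widetilde M$ to be $\Omega_\Delta+d(bt\,d\phi)$ over $B_s$, and $\omega$
elsewhere. Since $t$ decreases to $\psi_s(\beta)$ as $|w_s|\to0$, the form
$\omega^\red_\beta$ is integrable for every $\beta\in U$, and Stokes'
theorem gives
$$\rho_\omega(\beta)-\rho_{\tilde\omega}(\beta)
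 =\sum_s\int_{0<|w_s|\le\delta}d\big((1-b)t\,d\phi\big)
 =-\sum_s\psi_s(\beta).$$

It remains to show that $\rho_{\tilde\omega}$ is integral affine. Because
$\widetilde M$ is everywhere locally $Y(\Delta)\times\Sigma$, this function
is continuous on $U$. Over the interior $U^\circ$ of $U$ in $\ft^*$, the
manifold $\widetilde M$ is a principal $T$-bundle on $U^\circ\times\Sigma$.
If $\Theta$ is a connection form, then
$\eta=\tilde\omega-d\langle\Phi,\Theta\rangle$ is closed and basic. Hence
$$\rho_{\tilde\omega}(\beta)
 =\Big\langle\beta,\int_{\{\beta\}\times\Sigma}d\Theta\Big\rangle
 +\int_{\{\beta\}\times\Sigma}\eta.$$
Both integrals are independent of $\beta\in U^\circ$, by Stokes' theorem.
The first is a Chern number, so it lies in $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{closed}]
By Proposition~\ref{glue} and Lemma~\ref{standard}, there is a manifold $M$
over $X$ with a closed admissible form $\omega$. By Lemmas~\ref{affine},
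\ref{standard}, and~\ref{area}, the density $\rho_\omega$ has a continuous
version, and this version satisfies \eqref{compatible}. So
$\rho-\rho_\omega$ is locally integral affine. Since $\Delta$ is connected,
$$\rho-\rho_\omega=\langle\beta,v\rangle+c
 \quad\text{for some $v\in\ell$ and $c\in\R$.}$$

Choose a principal $T$-bundle $L\to\Sigma$ with a connection form $\Theta$
such that $\int_\Sigma d\Theta=v$, and a two-form $\sigma$ on $\Sigma$ with
integral $c$. Let $M'$ be the quotient of the fiber product
$M\times_\Sigma L$ by the antidiagonal action of $T$. Since $L$ is locally
trivial, $M'$ is again a manifold over $X$. By \eqref{moment}, the closed
form
$$\omega+d\langle\Phi,\Theta\rangle+\sigma$$
is basic for the antidiagonal action. It descends to a closed admissible
form on $M'$ whose reduced forms are
$\omega^\red_\beta+\langle\beta,d\Theta\rangle+\sigma$. Their integrals
equal $\rho(\beta)$ for almost every $\beta$.
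\end{proof}

\section{Making the form symplectic}\label{sec:symplectic}

We now use the positivity of $\rho$.

\begin{Proposition}\label{symplectic}
Let $\omega$ be a closed admissible form on a manifold $M$ over $X$, with
$\rho_\omega=\rho$ almost everywhere. Then there is a basic one-form
$\gamma$ such that $(\omega+d\gamma)^n>0$ on all of $M$.
\end{Proposition}

\begin{proof}
Fix $\alpha\in\Delta$. By Lemma~\ref{standard}, there is a basic one-form
$\gamma'$ such that $\omega'=\omega+d\gamma'$ is standard over $\alpha$. By
Lemmas~\ref{affine} and~\ref{area}, the function $\rho_{\omega'}$ is
continuous near $\alpha$ and equals $\rho$ almost everywhere. So the form
$\eta=(\omega')^\red_\alpha$ on $\Sigma_\alpha$ has integral
$\rho(\alpha)>0$. It is positive and integrable near the punctures.

Choose a cutoff function $b\colon\Sigma\to[0,1]$ that equals $1$ near the
punctures, with support so small that $\eta>0$ there and
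$\int b\eta<\rho(\alpha)$. Adding to $b\eta$ a suitable positive multiple of
$1-b$ times an area form, we get a positive form $\sigma$ on $\Sigma_\alpha$
that agrees with $\eta$ near the punctures and has the same integral. Since
$\Sigma_\alpha$ is connected, $\sigma-\eta=d\gamma''$ for a one-form
$\gamma''$ with compact support in $\Sigma_\alpha$.

Put $\gamma_\alpha=\gamma'+q_\Sigma^*\gamma''$. Near the orbit over a point
$s\in\pi\inv(\alpha)$, the form $\omega+d\gamma_\alpha$ equals $\Omega_s$,
so its top power is positive. At all other points of $\Phi\inv(\alpha)$, its
top power is positive by \eqref{top}, because its reduced form is $\sigma$.
Since $\Phi$ is proper, $\alpha$ has an open neighbourhood
$V_\alpha\subset\cT$ such that $(\omega+d\gamma_\alpha)^n>0$ on
$\Phi\inv(V_\alpha)$.

Take a smooth partition of unity on $\cT$ subordinate to the cover by the
sets $V_\alpha$ and $\cT\ssm\Delta$. Let $b_\alpha$ be its pullback to $M$,
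and put $\gamma=\sum b_\alpha\gamma_\alpha$. By Lemma~\ref{affine},
\[
 (\omega+d\gamma)^n=\sum b_\alpha\,(\omega+d\gamma_\alpha)^n>0.\qedhere
\]
\end{proof}

\section{Proof of the existence theorem}\label{sec:proof}

It remains to identify the invariants of the space that we have built.

\begin{proof}[Proof of Theorem~\ref{main}]
Replace $f$ by the equivalent painting of Proposition~\ref{smoothing}. By
Propositions~\ref{closed} and~\ref{symplectic} and Lemma~\ref{affine}, there
is a manifold $M$ over $X$ with an admissible symplectic form $\omega$ such
that $\omega^n>0$ and the \DuH function is $\rho$. The action is free on a
dense set, and $q$ induces a homeomorphism $M/T\to\Delta\times\Sigma$. So
$M$ is connected, $\Phi\colon M\to\cT$ is proper with image $\Delta$, and
every nonempty reduced space is homeomorphic to $\Sigma$. Thus $M$ is a tall
complexity one space over $\cT$. By \eqref{top}, the homeomorphism preserves
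the orientations of the fibers.

Whether an orbit is exceptional is a local question that involves only the
action and $\Phi$. The piece $M_0$ has no exceptional orbits. By
Lemma~\ref{exceptional} and part (2) of Proposition~\ref{smoothing}, the
exceptional orbits of $M_s$ are those over $S\cap W_s$. So $q$ identifies
$M_\exc$ with $S$.

To compare labels, identify $M$ with $M_s$ over a neighbourhood of $s$. By
\eqref{top} and continuity,
$$\big((1-a)\omega+a\Omega_s\big)^n=(1-a)\omega^n+a\Omega_s^n>0
 \qquad(0\le a\le1).$$
So the tangent space at a point over $s$ carries a path of invariant
symplectic forms from $\omega$ to $\Omega_s$. Polar decomposition gives a
continuous path of invariant compatible complex structures, and along it the
multiplicity of each character of the stabilizer is constant. Hence the
isotropy representation for $\omega$ is isomorphic to that for $\Omega_s$,
which is the label of $s$.

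Thus $M_\exc\to S$ is an isomorphism of skeletons. It takes the painting
$q_\Sigma|_{M_\exc}$ of $M$ to $f$.
\end{proof}

\begin{Remark}
One may also prescribe only $\Delta$ and the painting. The function
$\rho_\omega$ in the proof of Proposition~\ref{closed} is constructed
without reference to $\rho$, and it satisfies \eqref{compatible}. If
$\Delta$ is compact, adding a large constant makes it positive, and
Theorem~\ref{main} applies. This recovers \cite[Theorem 2]{KT14} for compact
$\Delta$.

For non-compact $\Delta$ some further hypothesis is needed, although the
arXiv version of that theorem imposes none. Let $T=S^1$ and $\Delta=\cT=\R$,
and let $S$ be one point, labelled by the weights $(1,-1)$. Every function
that satisfies \eqref{compatible} is then concave and not affine on $\R$, so
it cannot be positive. Since the \DuH function of a tall complexity one
space is compatible with its skeleton \cite[Section 9]{KT14}, no such space
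has these data.
\end{Remark}

\end{document}
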